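\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{fact}[subsubsection]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand\cA{\mathcal A}\newcommand\cB{\mathcal B}\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}\newcommand\cI{\mathcal I}\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}\newcommand\cM{\mathcal M}\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}\newcommand\cS{\mathcal S}\newcommand\cV{\mathcal V}
\newcommand\cZ{\mathcal Z}
\newcommand\fra{\mathfrak a}\newcommand\frb{\mathfrak b}\newcommand\frc{\mathfrak c}
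\newcommand\frg{\mathfrak g}\newcommand\frh{\mathfrak h}\newcommand\frk{\mathfrak k}
\newcommand\frn{\mathfrak n}\newcommand\frp{\mathfrak p}\newcommand\frt{\mathfrak t}
\newcommand\frz{\mathfrak z}
\newcommand\ZZ{\mathbb Z}\newcommand\QQ{\mathbb Q}\newcommand\Gm{\mathbb G_m}
\newcommand\Ql{\overline{\mathbb Q}_\ell}\newcommand\upH{\mathrm H}
\newcommand\ov{\overline}\newcommand\bI{\mathbf I}
\newcommand\tgen{\mathfrak t^*_{\mathrm{gen}}}
\newcommand\tst{\theta\textup{-st}}
\newcommand\sg{\langle\mathrm{sgn}\rangle}
\newcommand\Fr{\mathrm{Fr}}\newcommand\AI{\mathrm{AI}}\newcommand\Bun{\mathrm{Bun}}
\newcommand\GL{\mathrm{GL}}\newcommand\ad{\mathrm{ad}}\newcommand\der{\mathrm{der}}
\DeclareMathOperator\Aut{Aut}\DeclareMathOperator\Ad{Ad}\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\Tr{Tr}\DeclareMathOperator\sgn{sgn}\DeclareMathOperator\ord{ord}

\title[Counting indecomposable $G$-bundles by deformation]{Counting absolutely indecomposable $G$-bundles by a deformation to the nilpotent cone}
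\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jakob and Yun expressed the number of absolutely indecomposable $G$-bundles on a curve over a finite field through Higgs bundles with one simple pole, both as a signed point count and as a trace on sign-isotypic cohomology. We give a short proof of both formulas for every connected reductive group $G$. Their selection functions and Fourier transforms are replaced by one deformation, which moves a generic coadjoint orbit to the nilpotent cone while moving a linear subspace off the origin. The proof also shows that their admissibility hypothesis is unnecessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The counting problem}
Throughout, $k=\mathbb F_q$ has characteristic $p$, and $G$ is a connected reductive $k$-group, possibly non-split, with maximal central torus $C$. We fix a geometrically connected smooth projective curve $X/k$ of genus $g$ and a point $x\in X(k)$.

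One calls a $G$-bundle $\cE$ on $X$ \emph{absolutely indecomposable} when $\Aut(\cE)^\circ/C$ is unipotent. For $\GL_n$ this says that the vector bundle does not split over $\ov k$. Fix a connected component $\Bun_G^\gamma$ of the stack of $G$-bundles that has a $k$-point. Let $\AI^\gamma_{G,X}(k)$ be the set of absolutely indecomposable objects of $\Bun_G^\gamma(k)$, taken up to isomorphism over $\ov k$.

The idea of counting indecomposable objects on a generic fiber of a moment map is due to Crawley-Boevey and Van den Bergh \cite{CBvdB}, who treated quivers with indivisible dimension vector. Hausel, Letellier and Rodriguez-Villegas \cite{HLRV2} reached all dimension vectors by taking the sign-isotypic part of a Weyl group action. For vector bundles, the link with Higgs bundles was proved by Schiffmann \cite{Sch} in coprime rank and degree, and by Dobrovolska, Ginzburg and Travkin \cite{DGT} in general. Jakob and Yun \cite{JY} then treated all reductive groups. Nam \cite{Nam} has since studied parabolic structures on the trivial bundle over $\mathbb P^1$.

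As far as we know, \cite{JY} contains the only proof for general $G$. The purpose of this paper is to give a simpler one.

\subsection{The main results}
Let $T$ be a maximal torus of a Borel $k$-subgroup, $W$ the Weyl group of $(G_{\ov k},T_{\ov k})$, and $\cB$ the flag variety. Put
\[
N=\dim\cB,\qquad D=(g-1)\dim G+N+\dim C.
\]
The prime $p$ is \emph{pretty good} if it is good for $G$ and there is no $p$-torsion in $\pi_1(G)$ or in the character group of the center $Z(G)$. Write $\frz=\Lie C$, and $\frz_L=\Lie Z(L)$ for a Levi subgroup $L$.

We say that $\lambda\in\frt^*(\ov k)$ is \emph{generic} if it vanishes on $\frz$, is nonzero on $\frz_L$ for every proper Levi subgroup $L\supset T_{\ov k}$, and has trivial stabilizer in $W$. It has \emph{type $w$} if $w\Fr(\lambda)=\lambda$. In that case its image in $\frc^*=\frg^*/\!\!/G$ is a $k$-point.

Let $\cM^\gamma_{G,x}$ be the stack of pairs $(\cE,\varphi)$ with $\cE\in\Bun_G^\gamma$ and $\varphi:\Ad(\cE)\to\omega_X(x)$ a map of vector bundles. The residue of $\varphi$ at $x$ defines a map $\cM^\gamma_{G,x}\to\frc^*$, whose fiber over $c$ we denote by $\cM^\gamma_{G,x}(c)$.

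\begin{theorem}\label{th:count}
Let $p$ be pretty good. Suppose given, for every $w\in W$, a generic element $\lambda_w$ of type $w$, with image $c_w\in\frc^*(k)$. Then the stacks $\cM^\gamma_{G,x}(c_w)$ are of finite type, the set $\AI^\gamma_{G,X}(k)$ is finite, and
\[
\#\AI^\gamma_{G,X}(k)=\frac{\#C(k)}{q^D\,\#W}\sum_{w\in W}\sgn(w)\,\#\cM^\gamma_{G,x}(c_w)(k).
\]
Here each point of a stack is weighted by the inverse order of its automorphism group.
\end{theorem}

For the second formula, take a generic stability parameter $\theta$. Let $\ov\cM^\gamma_G(\bI_x;0)^{\tst}$ be the stack of $\theta$-stable Higgs bundles with a Borel reduction at $x$ whose Lie algebra is killed by the residue; see \S\ref{ss:higgs}. The bar means that all automorphism groups are divided by $C$.

\begin{theorem}\label{th:coh}
There is an integer $p_0$, depending only on $g$ and the Dynkin diagram of $G$, with the following property. If $p>p_0$, then $W$ acts canonically on $\upH^*_c(\ov\cM^\gamma_G(\bI_x;0)^{\tst})$, and
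\[
\#\AI^\gamma_{G,X}(k)=q^{-D}\Tr\bigl(\Fr,\upH^*_c(\ov\cM^\gamma_G(\bI_x;0)^{\tst})\sg\bigr).
\]
\end{theorem}

\begin{cor}\label{c:nilp}
Let $\cN\subset\ov\cM^\gamma_G(\bI_x;0)^{\tst}$ be the zero fiber of the Hitchin map. If $p>p_0$, then $\#\AI^\gamma_{G,X}(k)=q^{D}\Tr(\Fr,\upH_*(\cN)\sg)$.
\end{cor}

\begin{remark}
These are Theorems 1.2.1 and 1.2.2 and Corollary 1.2.3 of \cite{JY}, in the reductive form of \cite[\S5]{JY}. An element that is $W$-regular and $W$-coregular in the sense of that paper is generic, because $\frz_L$ is the fixed space of the Weyl group of $L$ when $p$ is pretty good. There the $\lambda_w$ must also satisfy a compatibility condition called admissibility; here they are chosen independently. The separate lower bound on $q$ in the second theorem is absorbed into $p_0$, which remains ineffective.

The reductive form of the corollary appears in \cite{JY} with exponent $D-\dim C$. The case $G=\Gm$ shows that it should be $D$. We do not revisit the results of \cite{JY} on elliptic curves or parahoric level structures.
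\end{remark}

\subsection{Sketch of proof}

\subsubsection{General strategy}
As in \cite{CBvdB,JY}, we count Higgs fields on one bundle at a time. Let $H=\Aut(\cE)^\circ$. By Serre duality, the residues of Higgs fields on $\cE$ fill out the annihilator $\frh^\perp\subset\frg^*$ of $\Lie H$. We must therefore intersect $\frh^\perp$ with a generic coadjoint orbit, and find the sign representation in the monodromy of the cohomology of this intersection.

\subsubsection{The deformation}
Suppose that $H$ is solvable, and consider the elements $v\in\frg^*$ with eigenvalues $\lambda$ and with $v|_\frh=\mu$, where $\mu$ is a character of $\frh/\frz$. We are interested in the parameter $(\mu,\lambda)=(0,\lambda)$. Linear algebra shows that the cohomology is constant, up to extensions, on a connected open set of parameters containing both $(0,\lambda)$ and a general point $(\mu,0)$.

At $(\mu,0)$ the element $v$ is nilpotent, and Springer theory says that the sign representation occurs only at $v=0$. If $H/C$ contains a nontrivial torus, a general $\mu$ is nonzero. Then $v=0$ is excluded and $\cE$ contributes nothing. Otherwise $\mu=0$, and the point $v=0$ contributes $q^N$. An Euler class argument reduces a general $H$ to its Borel subgroup.

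For example, let $H$ be the diagonal torus of $\mathrm{SL}_2$. In suitable coordinates the family is the hyperbola $bc=\lambda^2-\mu^2$. For $\lambda=0$ and $\mu\neq0$ it consists of regular nilpotent matrices, where the Springer action is trivial.

\subsubsection{Relation to the original proof}
This deformation is the new ingredient. It replaces \cite[\S3]{JY}: the integration formula for the Chevalley map, the construction of selection functions, the Fourier transform with its $W$-equivariance, and admissible collections. We also obtain the smoothness of $\Aut(\cE)$ in one step, without treating nilpotent and semisimple endomorphisms separately. The passage from Theorem \ref{th:count} to Theorem \ref{th:coh} follows the known route of \cite{HLRV1,DGT,JY}. We shorten it by checking all the geometry in characteristic zero.

No result of \cite{JY} or \cite{DGT} is assumed. Beyond standard facts about algebraic groups, moduli stacks and \'etale cohomology, we quote two theorems, both also used in \cite{JY}. One is classical Springer theory (Fact \ref{f:springer}). The other is Faltings's semistable reduction theorem (Fact \ref{f:faltings}), which is not needed for Theorem \ref{th:count}.

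\subsection{Convention}
Sheaves have $\Ql$-coefficients with $\ell\neq p$, functors are derived, and cohomology is taken over $\ov k$. Traces on graded spaces are alternating. We write $\Fr$ for the Frobenius endomorphism and for its action on cohomology, and $V\sg$ for the sign-isotypic part of a $W$-module $V$. Gothic letters denote Lie algebras. We assume from now on that $p$ is pretty good for $G$.

\section{Linear sections of generic coadjoint orbits}\label{s:lie}

The curve plays no role in this section. Groups and varieties are over $\ov k$ unless said to be over $k$.

\subsection{Preliminaries on $G$}

\subsubsection{Levi subgroups}\label{sss:levi}
Let $\Phi$ be the root system. For a Levi subgroup $L$, the group $\ZZ\Phi/\ZZ\Phi_L$ is torsion-free. So $Z(L)$ is smooth, as $Z(G)$ is, and $\frz_L\neq\frz$ if $L\ne G$.

If $a\in\frg$ is semisimple, then $C_G(a)^\circ$ is a Levi subgroup, which is proper unless $a\in\frz$. Indeed, we may assume $a\in\frt$. The roots whose differentials kill $a$ form a closed subsystem $\Phi_a$. Since $p$ is good, $\ZZ\Phi/\ZZ\Phi_a$ has no $p$-torsion \cite[I.4]{SS}, and hence $\Phi_a=\Phi\cap\QQ\Phi_a$.

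The next lemma lets us use trace forms; compare \cite{Herpel}.

\begin{lemma}\label{l:isog}
There are \'etale isogenies $G\times S\leftarrow G'\to G_1$, where $S$ is a torus and $G_1$ is a product of general linear groups and of simple groups in very good characteristic. Moreover, $G_1$ has a faithful representation whose trace form on $\frg_1$ is nondegenerate.
\end{lemma}

\begin{proof}
Choose a product $G_0$ of groups $\GL_n$, $\mathrm{SO}_n$, $\mathrm{Sp}_{2n}$ and adjoint exceptional groups with $G_0^{\ad}=G^{\ad}$, using $\GL_n$ for all factors of type $A$. Then $p$ is pretty good for $G_0$. The standard representations of the classical factors and the adjoint representations of the others have nondegenerate trace forms \cite[I.5.3]{SS}.

Let $G'=(G\times_{G^{\ad}}G_0)^\circ$. Each of $G$ and $G_0$ is a quotient $G'/Z$ by a smooth central subgroup. As $\pi_1(G'/Z)$ has no $p$-torsion, $Z\cap(G')^{\der}$ is \'etale. So $Z^\circ$ maps by an \'etale isogeny onto a subtorus $S_Z$ of $G'/(G')^{\der}$. A retraction onto $S_Z$ gives an \'etale isogeny $G'\to G'/Z\times S_Z$. We take for $G_1$ the product of $G_0$ with its torus $S_Z$.
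\end{proof}

\subsubsection{The Springer sheaf}
Let $\chi:\frg^*\to\frc^*$ be the quotient map. Every Borel subgroup $B$ has a canonical map to $T$, through which $\lambda\in\frt^*$ gives a linear form $\lambda_B$ on $\frb$. If $\lambda$ is generic, then $\lambda_B|_{\frz_L}\ne0$ for every proper Levi subgroup $L$ that shares a maximal torus with $B$. Put
\[
\widetilde\frg^*=\{(v,\lambda,B)\in\frg^*\times\frt^*\times\cB\;:\;v|_\frb=\lambda_B\}.
\]
Let $\pi:\widetilde\frg^*\to\frg^*\times\frt^*$ be the projection, and let $\cS=\pi_!\Ql$.

\begin{fact}[{\cite[\S3]{Lusztig}, \cite{BM}; see \cite[\S13]{Jantzen}}]\label{f:springer}
\leavevmode
\begin{enumerate}
\item We have $\frc^*=\frt^*/W$. The map $\pi$ is proper and small onto $\frg^*\times_{\frc^*}\frt^*$. It is an isomorphism onto this fiber product over the dense open subset of $\frt^*$ where $W$ acts freely. Hence the obvious $W$-equivariant structure on $\cS$ over that subset extends uniquely to $\cS$.
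\item For the resulting action of $W$ on $\cS|_{\frg^*\times\{0\}}$, the sign-isotypic summand is the skyscraper $\upH^{2N}(\cB)[-2N]$ at the origin.
\end{enumerate}
\end{fact}

Part (2) says that the Springer correspondence attaches $\sgn$ to the zero orbit. Both parts are insensitive to \'etale isogenies and torus factors. So Lemma \ref{l:isog} reduces them to the usual setting of the references, where $\frg^*\cong\frg$. By the uniqueness in (1), Frobenius normalizes the $W$-action.

\subsection{Unipotent complexes}
Let $U$ be a smooth connected variety. A local system on $U$ is \emph{unipotent} if it is a successive extension of constant sheaves. A complex is unipotent if its cohomology sheaves are. This property passes to cones and direct summands.

\begin{lemma}\label{l:unip}
Let $W$ act on $U$, and let $\cL$ be a $W$-equivariant unipotent local system. Then $\cL$ has a canonical filtration whose associated graded is the constant sheaf attached to a $W$-module $V(\cL)$. Moreover:
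\begin{enumerate}
\item If $W$ fixes $u\in U$, then $V(\cL)\cong\cL_u$ as $W$-modules.
\item If $U$ and $\cL$ are defined over $k$, then $\Fr$ acts on $V(\cL)$. At every fixed point $u$ of $w\Fr$ we have $\Tr((w\Fr)^*,\cL_u)=\Tr(\Fr^*w^*,V(\cL))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the largest constant subsheaf of $\cL$, divide by it, and repeat. The resulting filtration is preserved by $W$ and by Frobenius. Both claims follow on passing to the associated graded.
\end{proof}

Call $\cL$ \emph{sign-free} if it is unipotent and $V(\cL)\sg=0$. Equivalently, its composition factors as an equivariant local system are constant sheaves attached to irreducible representations other than $\sgn$. This condition is stable under subquotients and extensions. A complex is sign-free if its cohomology sheaves are.

The generic elements form an open subset $\tgen$ of $(\frt/\frz)^*$. For the rest of this section, fix $\lambda_w$ and $c_w$ as in Theorem \ref{th:count}. Let $\cF$ be a complex on $\frc^*$, defined over $k$, whose pullback to $\tgen$ is unipotent. This pullback is $W$-equivariant, so its cohomology sheaves give a graded $W$-module $V$. By Lemma \ref{l:unip}(2) at the points $\lambda_w$,
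\begin{equation}\label{average}
\frac1{\#W}\sum_{w\in W}\sgn(w)\Tr(\Fr,\cF_{c_w})=\Tr(\Fr,V\sg).
\end{equation}

\subsection{The signed count}
The following definition adapts the relevant subgroups of \cite{JY}.

\begin{defn}
Let $H$ be a smooth connected affine group containing $C$ as a central subgroup. A homomorphism $e:H\to G$ that is the identity on $C$ is \emph{relevant} if, over $\ov k$, it maps a maximal torus $A\subset H$ isomorphically onto $Z(M)^\circ$ for some Levi subgroup $M\subset G$.
\end{defn}

We identify $A$ with $Z(M)^\circ$, and also write $e$ for the map of Lie algebras. For $v\in\frg^*$ put $v|_\frh=v\circ e$, and let $\frh^\perp=\{v:v|_\frh=0\}$.

\begin{theorem}\label{th:local}
Let $e:H\to G$ be relevant and defined over $k$. Let $n_H(c)$ be the number of $v\in\frh^\perp(k)$ with $\chi(v)=c$. Then
\[
\frac1{\#W}\sum_{w\in W}\sgn(w)\,n_H(c_w)=
\begin{cases}q^N&\text{if $H/C$ is unipotent,}\\0&\text{otherwise.}\end{cases}
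\]
\end{theorem}

The function $n_H$ is the Frobenius trace of the complex $\cF_H=(\chi|_{\frh^\perp})_!\Ql$ on $\frc^*$. To deform it, let $\cK_H$ be the $!$-pushforward of $\cS$ along $\frg^*\times\frt^*\to\frh^*\times\frt^*$. This complex is $W$-equivariant. By base change, the two parts of Fact \ref{f:springer} describe it on the two axes:
\begin{enumerate}
\item[(a)] On $\{0\}\times\tgen$, it is the pullback of $\cF_H$, compatibly with $W$.
\item[(b)] The sign-isotypic part of its stalk at $(\mu,0)$ is zero for $\mu\neq0$, and is $\upH^{2N}(\cB)[-2N]$ for $\mu=0$.
\end{enumerate}
These definitions and statements make sense over $\ov k$. They respect Frobenius when $e$ is defined over $k$.

The next proposition connects the two axes. Fibering over $\cB$ by affine spaces, as we do in its proof, is a familiar device; compare \cite{Springer,CBvdB} and the constancy statement in \cite[\S1.1]{DGT}. The point here is to let $\mu$ vary along with $\lambda$.

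\begin{prop}\label{p:deform}
Let $e:H\to G$ be relevant with $H$ solvable. Regard $(\fra/\frz)^*$ as a subspace of $\frh^*$ through the projection $H\to A$. Then $\cK_H$ is unipotent on a $W$-stable open subset $U\subset(\fra/\frz)^*\times(\frt/\frz)^*$ that contains $\{0\}\times\tgen$ and meets $(\fra/\frz)^*\times\{0\}$. If $A=C$, one can take $U$ to be the whole space.
\end{prop}

\begin{proof}
Choose a maximal torus $T_0\subset M$. Every Levi subgroup $L\supset M$ has $\frz_L\subset\fra$. Let $U$ be the set of $(\mu,\lambda)$ such that
\[
\mu|_{\frz_L}\neq\lambda_{B'}|_{\frz_L}
\]
for all proper Levi subgroups $L\supset M$ and all Borel subgroups $B'\supset T_0$. These are finitely many open conditions, and $W$ permutes them. They hold on $\{0\}\times\tgen$. They also hold at $(\mu,0)$ for general $\mu$, since $\frz_L\neq\frz$. If $A=C$, then $M=G$ and there are no conditions.

By definition $\cK_H=f_!\Ql$ for $f:\widetilde\frg^*\to\frh^*\times\frt^*$. The part of $f^{-1}(\mu,\lambda)$ lying over $B\in\cB$ is the solution set of the linear equations $v|_\frh=\mu$ and $v|_\frb=\lambda_B$. These are solvable exactly when
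\begin{equation}\label{solvable}
\mu=\lambda_B\circ e\quad\text{on }\frh_B:=e^{-1}(\frb).
\end{equation}
We claim that, for fixed $B$, the truth of \eqref{solvable} does not depend on $(\mu,\lambda)\in U$. Note that $\frh_B$ is stable under Jordan decomposition.

Suppose first that all semisimple elements of $\frh_B$ lie in $\frz$. Both sides of \eqref{solvable} kill $\frz$ and all nilpotent elements, so \eqref{solvable} always holds.

Suppose instead that $\frh_B$ contains a semisimple element $a\notin\frz$. It is tangent to a torus of $H$ \cite[11.8]{Borel}. Conjugating $B$ by $e(H)$ does not affect \eqref{solvable}, because $H$ fixes $\mu$. So we may assume $a\in\fra$. By \S\ref{sss:levi}, $L=C_G(a)^\circ$ is a proper Levi subgroup containing $M$. Since $a\in\frb$, it is tangent to a maximal torus of $B$, and this torus lies in $L$. Hence $B=lB'l^{-1}$ with $l\in L$ and $B'\supset T_0$. As $l$ acts trivially on $\frz_L$, we have $\frz_L\subset\frh_B$ and $\lambda_B|_{\frz_L}=\lambda_{B'}|_{\frz_L}$. Thus \eqref{solvable} fails everywhere on $U$, which proves the claim.

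The Borel subgroups satisfying \eqref{solvable} form a constructible set, namely the image of any fiber of $f$ over $U$. Stratify it by reduced locally closed subvarieties $Y$ on which $\dim\frh_B$ is constant. Over $U\times Y$ our linear system is solvable and has constant rank, so its solutions form a torsor under a vector bundle. This stratum contributes to $\cK_H|_U$ a shift of the constant complex $\mathrm R\Gamma_c(Y,\Ql)$. Therefore $\cK_H|_U$ is unipotent.
\end{proof}

\begin{lemma}\label{l:borel}
Let $K\subset H$ be a Borel subgroup. Then $\cF_H$ is a direct summand of a successive extension of shifts of $\cF_K$.
\end{lemma}

\begin{proof}
Let $\cP=H/K$, a flag variety of some dimension $m$. Let $i$ be the zero section of $T^*\cP=H\times^K(\frh/\frk)^*$, and let $\nu:T^*\cP\to\frh^*$ be the moment map. The Gysin and restriction maps
\[
i_*\Ql[-2m]\longrightarrow\Ql\longrightarrow i_*\Ql
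\]
compose to the Euler class of $T^*\cP$. Apply $\nu_!$, and compose with the unit and trace maps of $\cP$. We obtain maps $\delta_0[-2m]\to\nu_!\Ql\to\delta_0[-2m]$, where $\delta_0$ is the skyscraper at $0$. Up to sign, their composite is the Euler characteristic of $\cP$, which is nonzero. So $\delta_0[-2m]$ is a summand of $\nu_!\Ql$.

Now pull back along $\frg^*\to\frh^*$ and apply $\chi_!$. It follows that $\cF_H[-2m]$ is a summand of the $!$-pushforward of $\Ql$ along
\[
H\times^K\frk^\perp\longrightarrow\frc^*,\qquad(h,v)\longmapsto\chi(v).
\]
The $K$-torsor $H\to\cP$ is trivial over each Bruhat cell, so each cell contributes a shift of $\cF_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}]
Suppose that $H/C$ is unipotent. Then $H$ is solvable and $A=C$, so $\cK_H$ is unipotent on all of $\{0\}\times(\frt/\frz)^*$. Both $\lambda_w$ and $0$ are fixed by $w\Fr$. By (a) and Lemma \ref{l:unip}(2), $n_H(c_w)$ is the trace of $\Fr^*w^*$ on the stalk of $\cK_H$ at $(0,0)$. By (b), the signed average is $\Tr(\Fr,\upH^{2N}(\cB))=q^N$.

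Otherwise $A\neq C$. Let $K\supset A$ be a Borel subgroup of $H_{\ov k}$; then $K\to G$ is relevant. Since $(\fra/\frz)^*\neq0$, the open set $U$ of Proposition \ref{p:deform} for $K$ contains a point $(\mu,0)$ with $\mu\neq0$. By (b) and Lemma \ref{l:unip}(1), $\cK_K|_U$ is sign-free. By (a), so is the pullback of $\cF_K$ to $\tgen$. By Lemma \ref{l:borel}, so is the pullback of $\cF_H$. The signed average now vanishes by \eqref{average}.
\end{proof}

\section{Automorphism groups of $G$-bundles}

Let $\cE$ be a $G$-bundle on $X$. The group scheme $\Aut(\cE)$ is affine of finite type, with Lie algebra $\upH^0(X,\Ad(\cE))$. By Lang's theorem we may trivialize the fiber $\cE_x$ over $k$. Evaluation at $x$ then gives a homomorphism $e:\Aut(\cE)^\circ\to G$.

The next statement is the part of \cite[Theorem 1.3.1]{JY} that we need. For smoothness we apply the quasi-logarithm of Bardsley and Richardson \cite[\S9.3]{BR} to the formal group, whereas \cite{JY} applies it to the unipotent variety. For relevance we use the same reduction of structure group as \cite{BBN,JY}.

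\subsection{Smoothness and relevance}

\begin{prop}\label{p:aut}
The group $\Aut(\cE)$ is smooth, and $e$ is relevant.
\end{prop}

\begin{proof}
We work over $\ov k$. Let $G_1\subset\GL(V)$ be as in Lemma \ref{l:isog}. Send $u\in G_1$ to the orthogonal projection of $u-1$ onto $\frg_1$. This map is equivariant for conjugation, and its differential at $1$ is the identity. \'Etale isogenies induce isomorphisms of formal groups. On completions at the origin we thus get a $G$-equivariant map
\[
\widehat G\longrightarrow\widehat G\times\widehat S\cong\widehat G_1\longrightarrow\widehat\frg_1\cong\widehat\frg\times\widehat{\mathfrak s}\longrightarrow\widehat\frg.
\]
Its differential is the identity, so it is an isomorphism of formal schemes. Twist it by $\cE$. For a local Artin $\ov k$-algebra $(R,\mathfrak m)$ with residue field $\ov k$, it identifies the automorphisms of $\cE_R$ that are trivial modulo $\mathfrak m$ with $\upH^0(X,\Ad(\cE))\otimes\mathfrak m$, functorially in $R$. This functor preserves surjections, so $\Aut(\cE)$ is smooth.

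Let $A\subset\Aut(\cE)$ be a maximal torus, and put $\rho=e|_A$ and $M=C_G(\rho(A))$. Let $\cE_M\subset\cE$ be the subscheme of points $u$ with $a\cdot u=u\cdot\rho(a)$ for all $a\in A$. Locally on $X$ it is the transporter between two homomorphisms from a torus to $G$. So it is smooth over $X$ \cite[XI, 5.2]{SGA3}, and its image is an open neighborhood of $x$. The same applies to evaluation at any other point. Since any two such neighborhoods meet, all the evaluation maps $A\to G$ are conjugate. Hence $\cE_M\to X$ is surjective, and is a reduction of $\cE$ to $M$.

The action of $Z(M)$ on $\cE_M$ gives a homomorphism $j:Z(M)^\circ\to\Aut(\cE)^\circ$ with $e\circ j=\mathrm{id}$ and $j\circ\rho=\mathrm{id}_A$. Its image is a torus containing $A$, hence equals $A$. So $\rho:A\to Z(M)^\circ$ is an isomorphism.
\end{proof}

\section{Counting absolutely indecomposable $G$-bundles}

\subsection{Parabolic Higgs bundles}\label{ss:higgs}
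Let $\cM_G^\gamma(\bI_x)$ be the pullback of $[\widetilde\frg^*/G]\to[\frg^*/G]$ along the residue map of $\cM^\gamma_{G,x}$. Its points are Higgs bundles with a Borel reduction at $x$ whose nilradical is killed by the residue. The coordinate $\lambda$ defines a map
\[
\phi:\cM_G^\gamma(\bI_x)\longrightarrow(\frt/\frz)^*,
\]
with fibers $\cM_G^\gamma(\bI_x;\lambda)$. It lands in $(\frt/\frz)^*$ by the residue theorem. Fact \ref{f:springer}(1) gives
\begin{equation}\label{generic}
\phi^{-1}(\tgen)=\cM^\gamma_{G,x}\times_{\frc^*}\tgen.
\end{equation}

\subsubsection{Stability}
Let $P$ be a proper parabolic subgroup, and let $\frn_P$ be the Lie algebra of its unipotent radical. A \emph{$P$-reduction} of a geometric point $(\cE,\varphi)$ is a reduction $\cE_P$ of $\cE$ such that $\varphi$ kills the associated subbundle $\cE_P(\frn_P)\subset\Ad(\cE)$.

Fix a real cocharacter $\theta$ of $T$ with $0<\langle\theta,\alpha\rangle<1$ for all positive roots $\alpha$. At $x$, the parabolic and Borel subgroups given by the two reductions share a maximal torus, which the Borel subgroup identifies with $T$. Let $\delta$ be the character by which this torus acts on $\det\frn_P$, and put
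\[
\deg_\theta(\cE_P)=\deg\cE_P(\frn_P)+\langle\theta,\delta\rangle.
\]
A point is \emph{$\theta$-stable} if $\deg_\theta(\cE_P)<0$ for all such reductions, and \emph{$\theta$-semistable} if $\deg_\theta(\cE_P)\le0$ for all of them. These are the usual open conditions. It suffices to test maximal $P$, for which they agree with the conditions of \cite[\S5.3]{JY}, read modulo the center.

Call $\theta$ \emph{generic} if none of the finitely many numbers $\langle\theta,\delta\rangle$ is an integer. Semistability is then the same as stability. Conversely, a parameter for which the two notions agree has the same stable locus as nearby generic ones. The generic parameters form finitely many chambers, and the stable locus depends only on the chamber.

\begin{lemma}\label{l:bounded}
\leavevmode
\begin{enumerate}
\item If $\lambda$ is generic, every point of $\cM^\gamma_G(\bI_x;\lambda)$ is $\theta$-stable.
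\item The stack $\cM^\gamma_G(\bI_x)^{\tst}$ is of finite type.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use the residue theorem, as in \cite[\S5.3]{JY}. Suppose that there is a $P$-reduction, and let $L$ be the Levi quotient of $P$. Since $P$ acts trivially on $\frz_L\subset\frp/\frn_P$, the field $\varphi$ induces a map $\frz_L\to\upH^0(X,\omega_X(x))$. All these forms have residue zero. Lifting $L$ at $x$ so that it contains the shared maximal torus, we get $\lambda_B|_{\frz_L}=0$. This contradicts genericity.

(2) We follow Harder's reduction theory \cite{Harder}. Over an algebraically closed field $\cE$ has Borel reductions. Choose one, $\cE_B$, that maximizes $\deg\cE_B(\frn_B)$, and let $d_\beta$ be the degree of the line bundle attached to a root $\beta$.

For a simple root $\alpha$, the Borel reductions inducing the same reduction to the minimal parabolic of $\alpha$ are the line subbundles $\cL$ of a rank two bundle $\cV$. They have $d_\alpha=2\deg\cL-\deg\cV$, and they all have the same value of $\deg\cE_B(\frn_B)-d_\alpha$. By Riemann--Roch some $\cL$ has $2\deg\cL-\deg\cV\ge-2g$. Maximality therefore gives $d_\alpha\ge-2g$.

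Let $r$ be the largest height of a root, and suppose $d_\alpha>2gr$ for some simple $\alpha$. Let $P\supset B$ be the maximal parabolic whose nilradical consists of the positive roots involving $\alpha$. Each such root has $d_\beta>2g>\deg\omega_X(x)$, so $\varphi$ kills $\cE_P(\frn_P)$. Also $\deg\cE_P(\frn_P)\ge\dim\frn_P>|\langle\theta,\delta\rangle|$, so the point is unstable.

For stable points, then, $-2g\le d_\alpha\le2gr$ for all simple $\alpha$. With $\gamma$ fixed, this confines $\cE_B$ to finitely many components of $\Bun_B$. Each is of finite type, and so is the map $\cM_G^\gamma(\bI_x)\to\Bun_G$.
\end{proof}

\subsection{Counting Higgs fields}

\begin{proof}[Proof of Theorem \ref{th:count}]
By \eqref{generic} and Lemma \ref{l:bounded}, the stacks $\cM^\gamma_{G,x}(c_w)$ are of finite type. So they have finitely many $k$-points.

Let $\cE\in\Bun^\gamma_G(k)$ and $H=\Aut(\cE)^\circ$. The residue sequence and Serre duality give an exact sequence
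\[
0\to\upH^1(X,\Ad(\cE))^*\to\mathrm{Hom}(\Ad(\cE),\omega_X(x))\xrightarrow{\ \mathrm{res}_x\ }\frg^*\xrightarrow{\ v\mapsto v|_\frh\ }\frh^*.
\]
By Riemann--Roch and the smoothness of $H$, the first space has dimension $(g-1)\dim G+\dim H$. Hence
\[
\#\cM^\gamma_{G,x}(c_w)(k)=\sum_{\cE}\frac{q^{(g-1)\dim G+\dim H}}{\#\Aut(\cE)(k)}\,n_H(c_w),
\]
where $\cE$ runs over isomorphism classes in $\Bun^\gamma_G(k)$ and almost all terms vanish.

Take the signed average over $w$. By Proposition \ref{p:aut} and Theorem \ref{th:local}, this replaces $n_H(c_w)$ by $q^N$ if $\cE$ is absolutely indecomposable, and by $0$ otherwise. In particular there are only finitely many absolutely indecomposable $\cE$. For each of them, Lang's theorem gives
\[
\#\Aut(\cE)(k)=\#\pi_0(\Aut\cE)(k)\cdot\#C(k)\cdot q^{\dim H-\dim C}.
\]
Therefore
\[
\frac1{\#W}\sum_{w\in W}\sgn(w)\,\#\cM^\gamma_{G,x}(c_w)(k)=\frac{q^D}{\#C(k)}\sum_{\cE\text{ abs.\ indec.}}\frac1{\#\pi_0(\Aut\cE)(k)}.
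\]
By Lang's theorem again, the $k$-forms $\cE'$ of $\cE_{\ov k}$ correspond to the orbits of the finite group $\pi_0(\Aut\cE)(\ov k)$ on itself under Frobenius-twisted conjugation. The stabilizers are the groups $\pi_0(\Aut\cE')(k)$, so their inverse orders add up to $1$. The last sum is thus $\#\AI^\gamma_{G,X}(k)$.
\end{proof}

\subsection{Passing to nilpotent residue}
Let $\theta$ be generic, and abbreviate $\cM=\ov\cM^\gamma_G(\bI_x)^{\tst}$. For large $p$, the $G$-invariant polynomials on $\frg^*$ have homogeneous generators of the same degrees $m_i$ as in characteristic zero. They define the Hitchin map
\[
h:\cM\longrightarrow\cA=\bigoplus_i\upH^0(X,\omega_X(x)^{\otimes m_i}).
\]
The following properties are proved in Appendix \ref{a:geom}.

\begin{prop}\label{p:geom}
Let $p$ be large in terms of $g$ and the Dynkin diagram of $G$. Then $\cM$ is a Deligne--Mumford stack, $\phi:\cM\to(\frt/\frz)^*$ is smooth of relative dimension $2D$, and $h$ is proper.
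\end{prop}

Choose $p_0$ so that this holds for $p>p_0$. We also take $p_0$ to exceed $2$, the degrees $m_i$, and the sum of $\#W$ and the number of Levi subsystems of $\Phi$. Assume $p>p_0$.

The non-generic elements of $(\frt/\frz)^*$ then form a union of fewer than $q$ proper linear subspaces. Such a union cannot contain the fixed points of $w\Fr$, which are a $k$-form of this space. So generic elements $\lambda_w$ of every type exist.

The next lemma is proved by a known compactification argument; compare \cite[Appendix B]{HLRV1} and \cite[\S10]{DGT}.

\begin{lemma}\label{l:constant}
The sheaves $\mathrm R^i\phi_!\Ql$, for $\phi:\cM\to(\frt/\frz)^*$, are geometrically constant.
\end{lemma}

\begin{proof}
Put $\Lambda=(\frt/\frz)^*$. Let $\Gm$ act on $\cM$ by scaling the Higgs field. Then $\phi$ has weight $1$ and $h$ has weights $m_i$. Consider
\[
\cZ=\bigl[\{(m,z,\lambda)\in\cM\times\mathbb A^1\times\Lambda:\ \phi(m)=z\lambda,\ (h(m),z)\neq0\}\big/\Gm\bigr],
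\]
where $t\cdot(m,z,\lambda)=(tm,tz,\lambda)$. The stack in braces is open in a base change of $\phi$, so it is smooth over $\mathbb A^1\times\Lambda$. Hence $\cZ$ is smooth over $\Lambda$. Since $h$ is proper, $\cZ$ is proper over the product of $\Lambda$ with the weighted projective stack of $\cA\times\mathbb A^1$, whose weights are prime to $p$.

Thus $\cZ$ is a smooth proper Deligne--Mumford stack over $\Lambda$, and its direct image sheaves are local systems. The closed substack $z=0$ is a constant family over $\Lambda$, and its complement is $\cM$. It follows that $\cL=\mathrm R^i\phi_!\Ql$ is a local system.

By equivariance, the pullbacks of $\cL$ under the action map and the projection $\mathbb A^1\times\Lambda\to\Lambda$ are isomorphic on $\Gm\times\Lambda$. By normality they are isomorphic everywhere. Restricting to $\{0\}\times\Lambda$ shows that $\cL$ is constant.
\end{proof}

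\begin{proof}[Proof of Theorem \ref{th:coh}]
Let $\cF$ be the $!$-pushforward of $\Ql$ along $\ov\cM^\gamma_{G,x}\to\frc^*$, taken over the image of $\tgen$ and extended by zero. By \eqref{generic} and Lemma \ref{l:bounded}(1), its pullback to $\tgen$ is the restriction of the complex $\phi_!\Ql$ of Lemma \ref{l:constant}. So the cohomology sheaves of this pullback are constant. Their sections form the graded space
\[
V=\upH^*_c(\ov\cM^\gamma_G(\bI_x;0)^{\tst}),
\]
compatibly with Frobenius. The equivariant structure of the pullback makes $W$ act on $V$. This is the action of \cite{JY}, since the two equivariant structures agree over $\tgen$.

By the trace formula \cite{Behrend},
\[
\Tr(\Fr,\cF_{c_w})=\#\ov\cM^\gamma_{G,x}(c_w)(k)=\#C(k)\cdot\#\cM^\gamma_{G,x}(c_w)(k).
\]
The second equality holds because $\upH^1(k,C)=\upH^2(k,C)=0$. Now combine \eqref{average} with Theorem \ref{th:count}.
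\end{proof}

\begin{proof}[Proof of Corollary \ref{c:nilp}]
Let $\cM_0\subset\cM$ be the zero fiber of $\phi$. The Hitchin map of $\cM_0$ is proper and $\Gm$-equivariant, and $\Gm$ contracts $\cA$ to $0$. So restriction gives $\upH^*(\cM_0)\cong\upH^*(\cN)$. As $\cM_0$ is smooth of dimension $2D$, Poincar\'e duality yields $\upH^i_c(\cM_0)\cong\upH_{4D-i}(\cN)(-2D)$. Transport the $W$-action along this isomorphism and apply Theorem \ref{th:coh}.
\end{proof}

\appendix

\section{Geometry of the stable locus}\label{a:geom}

We prove Proposition \ref{p:geom}, first for adjoint groups in characteristic zero and then in general. The statement is geometric, so the ground field may be taken algebraically closed. Since there are finitely many chambers, it suffices to treat one rational generic $\theta$.

\subsection{Characteristic zero}
Let $G$ be adjoint and let the ground field have characteristic zero. The proof of Lemma \ref{l:bounded}(2) shows that $\cM$ is of finite type. Let $R$ be a complete discrete valuation ring over the ground field, with uniformizer $\varpi$ and algebraically closed residue field.

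\begin{fact}[{Faltings \cite[Theorem II.4, and p.~561 for the parabolic case]{Faltings}}]\label{f:faltings}
Suppose that a $\theta$-semistable parabolic Higgs bundle over the fraction field of $R$ has its Hitchin invariants in $\cA(R)$. Then, after a finite extension of $R$, it extends to a $\theta$-semistable parabolic Higgs bundle over $R$.
\end{fact}

Since $\theta$ is generic, this is the existence part of the valuative criterion for $h$.

\subsubsection{Separatedness}
We recall Langton's argument \cite{Langton} for the uniqueness part; compare \cite[\S A.3]{JY}. Let $\iota$ be an isomorphism between the generic fibers of two $R$-points of $\cM$, with underlying Higgs bundles $(\cE,\varphi)$ and $(\cE',\varphi')$. Complete $X_R$ at the generic point of its special fiber. By the Cartan decomposition, suitable trivializations there turn $\iota$ into $\eta(\varpi)$ for a cocharacter $\eta$. If $\eta=0$, then $\iota$ extends in codimension one, hence to all of $X_R$ because $G$ is affine.

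Suppose $\eta\neq0$, and let $\frg=\bigoplus\frg_i$ be the grading it defines. On $\frg_i$ we have $\varphi=\varpi^i\varphi'$. So the two special fibers acquire reductions $\cE_P$ and $\cE'_{P'}$ as Higgs bundles, with $\frn_P=\frg_{>0}$ and $\frn_{P'}=\frg_{<0}$.

Let $V=\bigwedge^n\frg$ with $n=\dim\frg_{<0}$. The lowest weight space of $\eta$ on $V$ is the line $\det\frg_{<0}$. After rescaling by a power of $\varpi$, the map induced by $\iota$ therefore extends to a map $\cE(V)\to\cE'(V)$ on $X_R$. On the special fiber it factors as
\[
\cE(V)\twoheadrightarrow\det\cE_P(\frn_P)^{-1}\xrightarrow{\ u\ }\det\cE'_{P'}(\frn_{P'})\hookrightarrow\cE'(V),\qquad u\neq0.
\]
Thus $\ord_xu\le\deg\cE_P(\frn_P)+\deg\cE'_{P'}(\frn_{P'})$.

Let $t$ be a coordinate at $x$. For each weight space $V_\beta$, give $t^jV_\beta$ the degree $j+\langle\theta,\beta\rangle$. The inequalities on $\theta$ imply that the Iwahori subgroup preserves the resulting decreasing filtration of $V[[t]]$. Since $\iota$ respects the Borel reductions, our map respects this filtration, and so does its special fiber. After Iwahori changes of trivialization, both parabolic reductions are constant on the formal disc and their parabolic subgroups contain $T$. The two lines above then have weights $-\delta$ and $\delta'$, so
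\[
-\langle\theta,\delta\rangle\le\ord_xu+\langle\theta,\delta'\rangle.
\]
The two inequalities give $\deg_\theta(\cE_P)+\deg_\theta(\cE'_{P'})\ge0$, contradicting stability. Hence $\cM$ is separated and $h$ is proper.

\subsubsection{Automorphisms and smoothness}
The automorphism groups of points of $\cM$ are affine, and they are proper by separatedness. So they are finite. In characteristic zero they are also reduced, and $\cM$ is Deligne--Mumford.

Let $\cI\subset\Ad(\cE)$ be the sheaf of sections whose value at $x$ lies in the Borel subalgebra. Deformations relative to $\phi$ are governed by the two-term complex
\[
\cI\longrightarrow\cI^\vee\otimes\omega_X,\qquad a\longmapsto\varphi([a,-]),
\]
which is its own Serre dual. Its $\mathbb H^0$ is the Lie algebra of the automorphism group, hence zero. So the obstruction space $\mathbb H^2$ vanishes too, and $\phi$ is smooth. By Riemann--Roch, the relative tangent space $\mathbb H^1$ has dimension $2D$.

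\subsection{Large characteristic}

\subsubsection{Adjoint groups}
Take $G$ split over $\ZZ$. Choose a scheme $S$ of finite type over $\ZZ$ carrying a family of pointed curves in which every pointed genus $g$ curve occurs as a geometric fiber. After inverting finitely many primes, $\cM$, $\phi$ and $h$ are defined over $S$. The bounds in Lemma \ref{l:bounded}(2) involve only $g$ and $\Phi$, so $\cM$ is of finite presentation over $S$. Here we include all the finitely many components $\gamma$.

Let $S'\subset S$ be an integral closed subscheme dominating $\mathrm{Spec}\,\ZZ$. The three properties in Proposition \ref{p:geom} hold at its generic point. By the standard limit theorems \cite[Appendix B]{Rydh}, they hold over a dense open subset of $S'$. By noetherian induction, the fibers where they fail lie over finitely many primes. These primes depend only on $g$ and the Dynkin diagram.

\subsubsection{Reductive groups}
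Assume in addition that $p$ does not divide the determinant of the Cartan matrix, so that $\frg=\frz\oplus\Lie G^{\ad}$. Stability depends only on the induced $G^{\ad}$-Higgs bundle. Hence
\[
\cM=\bigl(\frz^*\otimes\upH^0(X,\omega_X)\bigr)\times\Bigl(\cM_{G^{\ad}}(\bI_x)^{\tst}\times_{\Bun_{G^{\ad}}}\ov\Bun{}_G^\gamma\Bigr).
\]
The first factor is also the central factor of $\cA$, and $\phi$ is pulled back from $\cM_{G^{\ad}}(\bI_x)$.

The stack $\ov\Bun{}^\gamma_G$ is a torsor over a component of $\Bun_{G^{\ad}}$, under a finite union of components of
\[
\ov\Bun_{Z(G)}\cong\mathrm{Pic}_X^{\dim C}\times\Bun_{\pi_0(Z(G))}.
\]
Here $\mathrm{Pic}_X$ is the Picard scheme. So $\ov\Bun{}^\gamma_G\to\Bun_{G^{\ad}}$ is smooth, proper and Deligne--Mumford, of relative dimension $g\dim C$. All three properties therefore pass from $G^{\ad}$ to $G$. The relative dimension of $\phi$ grows by $2g\dim C$, as does $2D$. This proves Proposition \ref{p:geom}.

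\end{document}
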